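# Helicity selection in CMB bispectra from primordial gravitational waves with non-Bunch-Davies initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excited initial states amplify primordial bispectra near flattened triangles by a power of $N$, the ratio of the cutoff frequency to the Hubble rate. Projection onto the cosmic microwave background (CMB) removes one power for scalar modes, and it has been estimated to remove two for tensor modes. We perform the full-sky angular average exactly and show that, at fixed multipoles, tensor modes lose three powers. We obtain the leading coefficient to all orders in the Bogoliubov coefficients. The linear enhancement previously found in the Gleyzes-Langlois-Piazza-Vernizzi (GLPV) theory becomes a logarithm. Up to logarithms, the upper bound on the non-linearity parameter falls by a factor $N$, and it now covers every local higher-derivative cubic tensor operator. In the flat-sky limit, the enhancement is instead confined to collinear multipoles and loses $3/2$ powers. Finally, we derive a bound on the signal-to-noise ratio that holds at all multipoles.

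## I. Introduction

The three-point function of primordial gravitational waves probes both the gravitational interactions during inflation and the state in which the perturbations began. Its imprint on the CMB can be computed on the full sky [1–3] and has been searched for in Planck data [4].

For scalar modes, a non-Bunch-Davies state enhances the bispectrum of flattened triangles [5,6]. Holman and Tolley [6] showed that the CMB projection removes one power of this enhancement. Its detectability has been studied for the CMB [7,8] and for galaxy surveys [9].

For tensor modes, Akama, Hirano and Kobayashi [10] found that the bispectrum with a finite initial time vanishes on exactly flattened triangles, and related this to angular momentum conservation. (Refs. [11,12] send the initial time to the infinite past instead.) Akama and Tahara [13] then adapted the argument of Ref. [6] and concluded that an enhancement $N^\nu$ becomes $N^{\nu-2}$ in the CMB. They left open the signal-to-noise ratio, and whether other theories could give a larger effect.

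In this paper, we show that angular momentum conservation acts twice, once in the interaction vertex and once in the projection onto the sky. The second suppression is missed if the spin-weighted harmonics are replaced by their flattened limit before the azimuthal average. At fixed multipoles we find the following scalings.

| Operator | Primordial factor | CMB, Ref. [13] | CMB, this paper |
|---|---|---|---|
| $h^2\partial^2h$ | $N^2$ | $N^0$ | $N^0$ |
| $\dot h^3$, $\dot h^2\partial^2h$ | $N^3$ | $N$ | $\ln N$ |
| $\dot h(\partial^2h)^2$ | $N^5$ | $N^3$ | $N^2$ |
| $(\partial^2h)^3$ | $N^6$ | $N^4$ | $N^3$ |
| any with $D\ge4$ derivatives | at most $N^D$ | not treated | $O(N^{D-3}\ln N)$ |

Section II gives the setup. In Sec. III we derive the reduction of the enhancement for general helicities. In Sec. IV we compute the surviving terms, bound their size and treat high multipoles. Section V concerns the signal-to-noise ratio, and Sec. VI is a summary.

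## II. Setup

We work at tree level in de Sitter space, with

$$
S^{(2)}_h=\frac18\int dt\,d^3x\,a^3\Big[\mathcal G_T\dot h_{ij}^2-\frac{\mathcal F_T}{a^2}(\partial_kh_{ij})^2\Big] \tag{1}
$$

and constant $\mathcal G_T,\mathcal F_T$. Let $c_h^2:=\mathcal F_T/\mathcal G_T$ and $\mathcal P:=2H^2/(\pi^2c_h\mathcal F_T)$. We use the time variable $\tau:=-c_h\eta$, where $\eta$ is conformal time. The helicity amplitudes $\xi^{(s)}:=h_{ij}e^{(s)*}_{ij}$, $s=\pm2$, have the mode functions

$$
\psi_k=\alpha_kv_k+\beta_kv_k^*,\qquad v_k=\sqrt{\pi^2\mathcal P/k^3}\,(1-ik\tau)e^{ik\tau}. \tag{2}
$$

The Bogoliubov coefficients satisfy $|\alpha_k|^2-|\beta_k|^2=1$ and may depend on $s$. Our choice of a real $v_k(0)$ reverses the sign of $\beta_k$ relative to Ref. [13]. The state enters through

$$
\psi_k(0)\psi_k^*(\tau)=v_k(0)\big[(1+\rho_k)v_k^*(\tau)+\rho_k^*v_k(\tau)\big],\qquad \rho_k:=|\beta_k|^2+\alpha_k^*\beta_k . \tag{3}
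$$

Interactions begin at a common time $\tau_0$. For a physical cutoff $\Lambda$, define

$$
k_\Lambda:=a(\tau_0)\Lambda,\qquad N:=k_\Lambda\tau_0=c_h\Lambda/H . \tag{4}
$$

We multiply the interaction by a window $w(\tau/\tau_0)$ with $0\le w\le1$, where $w(x)=1$ near $x=0$ and $w(x)=0$ for $x>1$. A step function gives the sharp initial time of Refs. [6,10,13] and is allowed unless stated otherwise. We write $w_n:=\int_0^1x^{n-1}w(x)\,dx>0$.

The higher-derivative operators studied in Ref. [13], from the GLPV theory [14] and its extension [15], are

$$
\mathcal L^{(3)}_r=\frac{g_r\mathcal G_T}{4H}\,a^3\,{\rm tr}\Big[\dot h^{\,3-r}\Big(\frac{c_h^2\partial^2h}{a^2H}\Big)^{r}\Big],\qquad r=0,1,2,3. \tag{5}
$$

In terms of the couplings used there,

$$
g_0=\frac{A_5H}{\mathcal G_T},\quad g_1=-\frac{C_1H^2}{2\mathcal F_T},\quad g_2=\frac{C_2H^3}{2c_h^2\mathcal F_T},\quad g_3=-\frac{C_3H^4}{2c_h^4\mathcal F_T}. \tag{6}
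$$

Let $K:=k_1+k_2+k_3$, $q_j:=K-2k_j$ and $F:={\rm tr}[e^{(s_1)*}e^{(s_2)*}e^{(s_3)*}]$. Appendix A gives the primordial bispectrum

$$
\mathcal B_r=\frac{6\pi^4g_r\mathcal P^2F}{k_1k_2k_3}\,{\rm Im}\Big[\Omega_0I_r(k_1,k_2,k_3)+\big\{\Omega_1I_r(-k_1,k_2,k_3)+\text{cyclic}\big\}\Big], \tag{7}
$$

where $\rho_i:=\rho^{(s_i)}_{k_i}$ and

$$
\begin{aligned}
\Omega_0&:=\textstyle\prod_i(1+\rho_i)-\prod_i\rho_i,\\
\Omega_1&:=\rho_1^*(1+\rho_2)(1+\rho_3)-(1+\rho_1^*)\rho_2\rho_3,\\
I_r(x_1,x_2,x_3)&:=\int_0^\infty d\tau\,w\,\tau^2P_r\,e^{-i(x_1+x_2+x_3)\tau}.
\end{aligned} \tag{8}
$$

Here $P_r$ is the product of $1+ix_i\tau$ over $r$ legs, averaged over the choice of those legs.

More generally, take a local, rotationally invariant cubic operator with a constant coefficient. Suppose it has $D_i$ physical derivatives on the $i$th field, and $D:=\sum_iD_i$ in total. Each derivative raises by one the degree of the polynomial multiplying $e^{ik\tau}$ in $v_k$. The bispectrum is therefore a finite linear combination of terms

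$$
\frac{\Pi\,\Omega}{(k_1k_2k_3)^3}\int\frac{d\tau}{\tau^4}\,w\prod_i(k_i\tau)^{n_i}e^{\mp iE\tau},\qquad 0\le n_i\le D_i+1, \tag{9}
$$

with $E\in\{K,q_1,q_2,q_3\}$. The factor $\Pi$ is a contraction of polarization tensors and unit wavevectors, and $\Omega$ is a polynomial in $\rho_i,\rho_i^*$. Scalar legs ($s=0$) with sound speed $c_h$ give the same form.

For $E=0$ the integral grows as $N^\nu$, where $\nu:=\sum_in_i-3\le D$, if $\nu>0$. This is the primordial enhancement as counted in Ref. [13]. We assume that the late-time limit exists. For large $N$ the range $\tau<1/k_\Lambda$ does not depend on $\tau_0$, so only large $\tau$ needs to be estimated.

## III. Reduction of non-Bunch-Davies effects

The CMB multipoles are [1]

$$
a_{lm}=4\pi(-i)^l\sum_s\int\frac{d^3k}{(2\pi)^3}\,\mathcal T^{(s)}_l(k)\,{}_{-s}Y^*_{lm}(\hat{\mathbf k})\,\xi^{(s)}(\mathbf k). \tag{10}
$$

The transfer functions are real. They are even in $s$ for temperature and E modes, and odd for B modes. We absorb into them a smooth cutoff, so that $\mathcal T_l=0$ for $k>k_\Lambda$. In this section and in Secs. IV A and IV B we assume

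$$
\partial_k^j\mathcal T_l=O(k^{2-j}),\qquad \partial_k^j\rho_k=O(k^{-j}),\qquad j=0,1,2,\dots \tag{11}
$$

The first condition holds for tensor modes because the line-of-sight source is linear in $\dot h_{ij}$, which is smooth in $k$ and of order $k^2$ as $k\to0$. It also holds for adiabatic scalar modes with $l\ge2$. We take $N\to\infty$ with $l_i$, $k_\Lambda$, $\mathcal T_l$ and $\rho_k$ fixed.

### A. Angular average

For a rotation $R$ taking $\hat{\mathbf z}$ to $\hat{\mathbf k}$, let $\boldsymbol\epsilon_\pm=R(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$ and $e^{(\pm2)}=\boldsymbol\epsilon_\pm\otimes\boldsymbol\epsilon_\pm$. In this basis ${}_{-s}Y^*_{lm}=\sqrt{(2l+1)/4\pi}\,D^l_{ms}(R)$. Its product with $\xi^{(s)}$ does not depend on the choice of $R$.

We may thus use the frames $R_i=R\,R_y(\vartheta_i)$, with $(\vartheta_1,\vartheta_2,\vartheta_3)=(\pi,\theta_2,-\theta_3)$. Here $R$ is the orientation of the triangle, and $\theta_2,\theta_3$ are the interior angles that sides 2 and 3 make with side 1. The angle between $\mathbf k_2$ and $\mathbf k_3$ is $\theta:=\theta_2+\theta_3$. By isotropy, the bispectrum in these frames is independent of $R$.

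The measure is $d^3k_1d^3k_2=8\pi^2\,dR\prod_ik_i\,dk_i$, with $dR$ the normalized Haar measure. The integral of three $D$ matrices is a product of two $3j$ symbols. Hence $\langle a_{l_1m_1}a_{l_2m_2}a_{l_3m_3}\rangle$ is the $3j$ symbol of the $m_i$ times

$$
B_{l_1l_2l_3}=\mathcal N\sum_{s_i}\int\prod_i\big[k_i\,dk_i\,\mathcal T_i\big]\,\mathcal Y\,\mathcal B,\qquad
\mathcal N:=\pi^{-5/2}\prod_i(-i)^{l_i}\sqrt{2l_i+1}. \tag{12}
$$

The integral runs over triangles, $\mathcal T_i:=\mathcal T^{(s_i)}_{l_i}(k_i)$, and

$$
\mathcal Y:=\sum_{m_i}\begin{pmatrix}l_1&l_2&l_3\\m_1&m_2&m_3\end{pmatrix}\prod_id^{\,l_i}_{m_is_i}(\vartheta_i). \tag{13}
$$

This is a form of the Wigner-Eckart reduction [1,2] suited to flattened triangles.

By cyclic symmetry it suffices to study $q:=q_1\to0$. Define the helicity mismatch

$$
\Delta:=s_2+s_3-s_1,\qquad d:=|\Delta| . \tag{14}
$$

Both $\mathcal Y$ and $\Pi$ can be written as $\mathcal I(e^{-iX}\Psi)$, with $X:=\theta_2J_y^{(2)}-\theta_3J_y^{(3)}$. Here $\mathcal I$ is an invariant linear form on a product of three representations of the rotation group, and $\Psi$ has total $J_z=\pm\Delta$.

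For $\mathcal Y$, the form $\mathcal I$ is the $3j$ symbol and $\Psi=(-1)^{l_1}|l_1,-s_1\rangle|l_2,s_2\rangle|l_3,s_3\rangle$. For $\Pi$, it is the index contraction of the vertex, and $\Psi$ is the product of the polarization tensors and unit vectors of the collinear configuration.

An invariant form annihilates every vector with nonzero total $J_z$, and each factor of $X$ changes $J_z$ by one unit. Thus only powers $X^j$ with $j\ge d$ and $j-d$ even contribute. It follows that *both* $\Pi$ and $\mathcal Y$ are $O(\theta^d)$. Since $\|X\|=l_2\theta_2+l_3\theta_3$, Taylor's theorem also gives

$$
|\mathcal Y|\le\frac1{\sqrt{2l_1+1}}\min\Big\{1,\frac{(l_2\theta_2+l_3\theta_3)^d}{d!}\Big\}. \tag{15}
$$

This is where we depart from Ref. [13]. In a fixed polarization basis, the leading term of $\Pi$ carries a phase $e^{\pm i\Delta\varphi}$, with $\varphi$ the azimuth of the triangle about its long side. The azimuthal integral of that term, taken to be $2\pi$ in Ref. [13], vanishes unless $\Delta=0$.

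For the remaining integrals we set

$$
k_1=u+v,\qquad k_2=u+q/2,\qquad k_3=v+q/2 . \tag{16}
$$

The Jacobian has unit modulus, and the triangles fill the octant $q,u,v\ge0$. The law of cosines and Heron's formula give

$$
\begin{gathered}
1-\cos\theta_2=\frac v{k_1}\frac q{k_2},\qquad 1-\cos\theta_3=\frac u{k_1}\frac q{k_3},\\
\sin\theta_2\sin\theta_3=\frac{uv}{k_1^2}\Big(\frac{2q}{k_2}+\frac{2q}{k_3}-\frac{q^2}{k_2k_3}\Big).
\end{gathered} \tag{17}
$$

The product $\Theta:=\mathcal Y\Pi$ is an even trigonometric polynomial in $(\theta_2,\theta_3)$, so it is a polynomial in these three quantities. It therefore has two properties:

1. It is a polynomial in $q/k_2$ and $q/k_3$, with bounded coefficients depending only on $u,v$.
2. It is $O(q^d)$ at fixed $u,v>0$, because $\theta^2=O(q)$.

The projection of a term (9) with phase $e^{-iq\tau}$ is proportional to $\int d\tau\,w\,\tau^{\nu-1}Q(\tau)$, where

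$$
Q(\tau):=\int dq\,du\,dv\;U\,\Theta\,e^{-iq\tau},\qquad U:=\Omega\prod_i\mathcal T_i\,k_i^{n_i-2}. \tag{18}
$$

Let $p:=\min(n_2,n_3)$. Appendix B shows that, as $\tau\to\infty$,

$$
Q(\tau)=\begin{cases}(i\tau)^{-d-1}\Big[\displaystyle\int du\,dv\,\big(U\,\partial_q^d\Theta\big)_{q=0}+o(1)\Big],&p\ge d,\\[3mm] O(\tau^{-p-2}\ln\tau),&p<d.\end{cases} \tag{19}
$$

The second line accounts for triangles that are squeezed as well as flattened. Terms with phase $e^{+iq\tau}$ follow by conjugation. Appendix B also shows that the terms with $E=K$ stay bounded as $N\to\infty$.

For $p\ge d$ and $\nu>d+1$, the reduction is therefore

$$
N^\nu\ \longrightarrow\ N^{\nu-1-|\Delta|}. \tag{20}
$$

For $\nu=d+1$ the result is $\ln N$, and for smaller $\nu$ there is no growth. Since $Q$ does not involve $w$, these exponents are the same for sharp and smooth windows.

### B. Scalar and mixed bispectra

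Three scalars have $\Delta=0$, and Eq. (20) reproduces the loss of one power found in Ref. [6]. Two scalars and one tensor always have $|\Delta|=2$, and lose three powers when $p\ge2$.

One scalar and two tensors admit $\Delta=0$. For example, take $\dot\zeta\dot h_{ij}\dot h_{ij}$ with $(s_1,s_2,s_3)=(2,2,0)$. At $q=0$ we have $\Pi=1$, and $\mathcal Y$ is, up to sign, the $3j$ symbol with lower row $(-2,2,0)$. This channel loses only one power. These statements assume equal propagation speeds.

### C. Tensor bispectrum

Three tensors have $|\Delta|=2$ or $6$. Equation (19) then gives three cases:

- For $p\ge2$, $Q=O(\tau^{-3})$.
- For $p=1$, $Q=O(\tau^{-3}\ln\tau)$.
- For $p=0$, $Q=O(\tau^{-2}\ln\tau)$. Here one $n_i$ vanishes, so $\nu\le D-1$.

In every case $\tau^{\nu-1}Q=O(\tau^{D-4}\ln\tau)$. Integrating over time, we find for any local cubic tensor operator

$$
B_{l_1l_2l_3}=\begin{cases}O(1),&D=2,\\ O(\ln^2N),&D=3,\\ O(N^{D-3}\ln N),&D\ge4.\end{cases} \tag{21}
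$$

This holds for every combination of temperature, E and B modes, and includes parity-violating operators. The first line includes general relativity. One factor of $\ln N$ can be dropped from the other two lines if all terms have $p\ge2$, as they do for the operators (5).

## IV. Possible enhancements of CMB bispectra

### A. GLPV and beyond GLPV

We now compute the leading term for the operators (5). The channels with $|\Delta|=6$ have $Q=O(\tau^{-4}\ln\tau)$ and are subleading.

For $\Delta=\pm2$ we expand $e^{-iX}$ to second order. Equation (17) gives $k_2^2\theta_2^2\simeq k_3^2\theta_3^2\simeq2qk_2k_3/k_1$, so

$$
\begin{aligned}
\mathcal Y&=(-1)^{l_1}\frac{q\,W}{4k_1k_2k_3}+O(q^2),\\
W&:=\mathcal I\Big[\big(k_3J_\mp^{(2)}-k_2J_\mp^{(3)}\big)^2|l_1,-s_1\rangle|l_2,s_2\rangle|l_3,s_3\rangle\Big].
\end{aligned} \tag{22}
$$

Here $\mathcal I$ is the $3j$ symbol and $J_\pm|l,m\rangle=\sqrt{(l\mp m)(l\pm m+1)}\,|l,m\pm1\rangle$. Thus $W$ is a quadratic polynomial in $k_2,k_3$. With $\sigma_i:=s_i/2$ and $S:=\sum_i\sigma_ik_i$, Eq. (A1) gives

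$$
F=-\frac{S^2q}{8k_1k_2k_3}+O(q^2). \tag{23}
$$

Substituting into Eqs. (7), (12) and (19), we obtain

$$
\begin{aligned}
B_{l_1l_2l_3}\simeq-\frac{3\pi^4}{8}g_r\mathcal P^2\mathcal N\Big\{&(-1)^{l_1}\sum_{|\Delta|=2}\int_0^\infty dk_2\,dk_3\,\frac{\mathcal T_1\mathcal T_2\mathcal T_3\,S^2W}{(k_1k_2k_3)^2}\,{\rm Re}[\Omega_1\mathcal E_r]\Big|_{k_1=k_2+k_3}\\
&+\text{cyclic}\Big\},
\end{aligned} \tag{24}
$$

where

$$
\begin{gathered}
\mathcal E_0=\ln N,\qquad \mathcal E_1=2\ln N,\\
\mathcal E_2=\frac{w_2}3(k_2^2+k_2k_3+k_3^2)\tau_0^2,\qquad \mathcal E_3=iw_3k_1k_2k_3\tau_0^3 .
\end{gathered} \tag{25}
$$

The error is $o(\ln N)$ for $r=0,1$ and $o(N^r)$ for $r=2,3$.

For $r=2,3$ only the highest power of $\tau$ in $P_r$ contributes. For $r=1$ we have $P_1=1+iq\tau/3$. Its second term is covered by Eq. (19) with both $d$ and $p$ raised by one (Appendix B), and contributes as much as the first.

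To see that the coefficient does not cancel, take $l_1=l_2=l_3=2$. The $3j$ symbols with lower rows $(-2,2,0)$ and $(-2,0,2)$ equal $\sqrt{2/35}$, and the one with $(-2,1,1)$ equals $-\sqrt{3/35}$. Equation (22) then gives $W=\sqrt{3/35}\,S^2$ in all six channels, so

$$
\sum_{|\Delta|=2}S^2W=32\sqrt{3/35}\,\big(k_1^4+k_2^4+k_3^4\big)>0 . \tag{26}
$$

Consider the temperature bispectrum, and a small helicity-independent $\rho_k$ supported below the first positive zero of $\mathcal T_{l=2}$. Choose it positive for $r=0,1,2$, and positive times $i$ for $r=3$. At first order in $\rho_k$ the integrand of Eq. (24) has a single sign, and the cyclic terms are equal. The scalings (25) are therefore attained. Appendix C shows that the helicity sum also survives for three B modes.

The quadrupole provides an independent check. Its five components form a symmetric traceless matrix, a smoothed value of $h_{ij}$ at the observer. The only cubic invariant of such a matrix is the trace of its cube, so $\mathcal Y$ must be proportional to $F$ for all triangles. Evaluating both invariants on ${\rm diag}(-1,-1,2)/\sqrt6$ gives $\mathcal Y=-\sqrt{12/35}\,F$, in agreement with Eqs. (22) and (23). The integrand thus contains $F^2\propto q^2$, whereas the estimate of Ref. [13] contains one power of $q$.

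For the GLPV theory, only a logarithm remains. At first order in $\rho_k$ it multiplies ${\rm Re}\,\rho_k$, although the $N^3$ term of the primordial bispectrum multiplies ${\rm Im}\,\rho_k$.

### B. General cubic operators

Write a general operator schematically as $g\,\mathcal G_TH^{2-D}a^3\partial^Dh^3$, where $\partial$ stands for $\partial_t$ or $c_h\partial_i/a$. We adopt the order-of-magnitude conditions of Refs. [10,13]. At $\tau_0$ one has $|h_{ij}|\sim\sqrt{\mathcal P}N$, and the ratio of the cubic to the quadratic Lagrangian is of order $gN^{D-2}|h_{ij}|$. For an excitation of amplitude $\beta\lesssim1$ extending up to $k_\Lambda$, perturbativity and backreaction require

$$
\varepsilon:=|g|\sqrt{\mathcal P}\,N^{D-1}\lesssim1,\qquad \beta\lesssim\sqrt{\mathcal P}\,\frac{M_{\rm Pl}\mathcal F_T^{1/2}}{\Lambda^2}. \tag{27}
$$

As in Ref. [13], let $f^{\rm CMB}_{\rm NL}$ measure the excited-state part of the projected bispectrum in units of $\mathcal P^2$, omitting factors that depend on the multipoles and transfer functions. Equation (21) gives $f^{\rm CMB}_{\rm NL}\lesssim|g|\beta N^{D-3}$ up to logarithms. Hence, for every $D\ge3$,

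$$
f^{\rm CMB}_{\rm NL}\lesssim\frac{M_{\rm Pl}\mathcal F_T^{1/2}}{\Lambda^2}\Big(\frac H{c_h\Lambda}\Big)^2, \tag{28}
$$

up to the logarithms in Eq. (21). The bound of Ref. [13] for the $A_5$, $C_2$ and $C_3$ operators has one power of $H/(c_h\Lambda)$. At $N=100$, Eq. (28) is lower by a factor of $100$ for $C_2$ and $C_3$, and by $N/\ln N\simeq22$ for $A_5$.

The number of derivatives has dropped out of Eq. (28). Under the conditions (27), no local higher-derivative cubic tensor operator can improve on this power of the cutoff.

### C. High multipoles

The constants above depend on $l_i$. The relevant angles are $\theta\sim(k\tau_0)^{-1/2}$, so Eq. (15) indicates that the extra suppression operates for $l^2\ll k\tau_0$. To describe high multipoles we use the flat-sky approximation, whose own error we do not estimate.

The observed field at transverse wavevector $\boldsymbol\kappa$, and its bispectrum, are

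$$
\sum_s\int\frac{dk_z}{2\pi}\,t^{(s)}(\kappa,k_z)\,\xi^{(s)}(\mathbf k),\qquad
b=\sum_{s_i}\int\frac{dk_{2z}\,dk_{3z}}{(2\pi)^2}\,t_1t_2t_3\,\mathcal B_r . \tag{29}
$$

Polarizations now refer to the spherical basis about the line of sight. We take $t^{(s)}$ continuous and supported in $\kappa\ge\kappa_{\min}>0$, $k\le k_\Lambda$. We also take $\rho_k$ continuous, $w$ smooth, and $r\in\{0,2,3\}$, and set $\nu=3+r$.

The integral $I_r(-k_1,k_2,k_3)$ is a combination of the terms $\tau_0^n\hat w_n(q\tau_0)$, $3\le n\le\nu$, with polynomial coefficients. Here

$$
\hat w_n(x):=\int_0^1 dt\,t^{n-1}w(t)e^{-ixt}=O\big((1+x)^{-n}\big),
$$

as follows from $n$ integrations by parts.

Let $\phi\in[-\pi,\pi]$ be the angle between $\boldsymbol\kappa_2$ and $\boldsymbol\kappa_3$, and let $y:=k_{2z}/\kappa_2-k_{3z}/\kappa_3$. The directions stay away from the line of sight, so $\theta^2$ is bounded above and below by positive multiples of $\phi^2+y^2$. By Eq. (A2) the same is true of $q$, and $|F|=O(q)$. The $\Omega_1$ term of $b$ is thus at most a constant times

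$$
\sum_{n=3}^\nu\tau_0^{n-1}\int\frac{dy}{[1+N(\phi^2+y^2)]^{n-1}}=O\Big(\sum_{n=3}^\nu\frac{N^{n-3/2}}{(1+N\phi^2)^{n-3/2}}\Big). \tag{30}
$$

The cyclic terms obey the same bound with their own angles, and the $\Omega_0$ term is bounded. Non-collinear multipole triangles are therefore not enhanced.

Now set $(\phi,y)=(x,Y)/\sqrt{\tau_0}$. Both $q$ and $F$ are smooth and vanish to second order at $\theta=0$, so $\tau_0q$ and $\tau_0F$ tend to quadratic forms in $(x,Y)$. By dominated convergence, $\tau_0^{3/2-\nu}b$ tends to a continuous function $b_\infty(x)$.

At $x=0$, the plane of the triangle contains the line of sight, and Eq. (23) applies. With $\tau_0q\to cY^2$, $c>0$, the $Y$ integral is

$$
\int dY\,cY^2\,\hat w_\nu(cY^2)=c^{-1/2}\,\Gamma(3/2)\,e^{-3\pi i/4}\,w_{\nu-3/2}\neq0 . \tag{31}
$$

This follows by inserting a convergence factor and using $\int_0^\infty z^{1/2}e^{-(0^++it)z}dz=\Gamma(3/2)(it)^{-3/2}$.

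The helicity sum $\sum S^2$ is positive. For a nonnegative helicity-independent $t^{(s)}$ and a small constant $\rho_k$ of generic phase, $b_\infty(0)$ is thus nonzero wherever the supports overlap on flattened triangles. On collinear multipoles the reduction is

$$
N^\nu\ \longrightarrow\ N^{\nu-3/2}, \tag{32}
$$

within a band of angular width $N^{-1/2}$. The exponent $\nu-2$ describes neither this limit nor that of fixed multipoles.

## V. Signal-to-noise ratio

Since the two limits differ, we seek a bound that requires neither. Let $d_A$ be real data, linear in the tensor modes with $k\le k_\Lambda$, plus independent Gaussian noise. The noise may include the scalar contribution. Choose a basis in which the $d_A$ have unit covariance. The usual Fisher expression is

$$
(S/N)^2=\frac16\sum_{ABC}\langle d_Ad_Bd_C\rangle^2 . \tag{33}
$$

We evaluate it for the flattened part of Eq. (7), namely the $\Omega_1$ term and its cyclic partners. No smoothness of $\mathcal T_l$ or $\beta_k$ is needed.

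The tensor part of $d_A$ is $\sum_s\int d^3k\,(2\pi)^{-3}f_A^{(s)*}\xi^{(s)}/|\psi_k(0)|$ for some functions $f_A$. Their Gram matrix is the tensor part of the covariance, so it is at most the identity. Its trace $M:=\sum_A\|f_A\|^2$ counts the measured tensor modes. For full-sky B modes, $M=\sum_l(2l+1)C_l^{\rm tensor}/C_l^{\rm total}$.

Let $\hat{\mathcal B}$ be the $\Omega_1$ term divided by $\prod_i|\psi_{k_i}(0)|$, restricted to $k_i\le k_\Lambda$. Bessel's inequality for the family $f_B\otimes f_C$ bounds its contribution to $\sum_{BC}|\langle d_Ad_Bd_C\rangle|^2$ by

$$
\sum_{s_2,s_3}\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\Big|\sum_{s_1}f_A^{(s_1)*}(\mathbf k_1)\,\hat{\mathcal B}\Big|^2 .
$$

The interference between $s_1=\pm2$ vanishes on integrating over the azimuth about $\mathbf k_1$. Summing over $A$, and combining the three cyclic terms by the triangle inequality, gives

$$
(S/N)^2\le\frac32M\gamma,\qquad \gamma:=\sup_{k_1,s_1}\sum_{s_2,s_3}\int\frac{d^3k_2}{(2\pi)^3}|\hat{\mathcal B}|^2 . \tag{34}
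$$

Let $\beta:=\sup|\beta_k|$, $\alpha:=\sqrt{1+\beta^2}$ and $\omega:=\alpha\beta(\alpha+\beta)$. We have $|1+\rho_k|=|\alpha_k||\alpha_k+\beta_k|$ and $|\rho_k|=|\beta_k||\alpha_k+\beta_k|$, so $|\Omega_1|\le\omega\prod_i|\alpha_{k_i}+\beta_{k_i}|$. Therefore

$$
|\hat{\mathcal B}|\le6\pi|g_r|\sqrt{\mathcal P}\,\omega\sqrt{k_1k_2k_3}\,|F|\,|I_r| .
$$

Using $d^3k_2=2\pi k_2k_3\,du\,dq/k_1$ and Eq. (A2), we find

$$
\gamma\le\frac98g_r^2\mathcal P\omega^2\sup_{k_1}\int_0^{k_1}du\int dq\,K^2q^2|I_r(-k_1,k_2,k_3)|^2 . \tag{35}
$$

Here $K\le3k_\Lambda$, and the coefficient of $\tau^m$ in $P_r$ has modulus at most $\binom rmk_\Lambda^m$. For smooth $w$, Plancherel's theorem gives

$$
\int_0^\infty dq\,q^2\Big|\int d\tau\,w\,\tau^{2+m}e^{-iq\tau}\Big|^2=\pi\tau_0^{3+2m}\big\|(x^{2+m}w)'\big\|_2^2 .
$$

Let $c_w:=\max_{0\le m\le r}\|(x^{2+m}w)'\|_2$. Minkowski's inequality then yields $\gamma\le(81\pi/8)\,c_w^2g_r^2\mathcal P\omega^2N^3(1+N)^{2r}$. Since $243\pi/16<49$, we arrive at

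$$
S/N\le7\,c_w\,\omega\,\varepsilon\,\Big(1+\frac1N\Big)^r\sqrt{\frac MN}, \tag{36}
$$

with $\varepsilon$ defined in Eq. (27) for $D=3+r$. This holds for every $N$, every set of multipoles and any sky coverage.

Take $\mathcal G_T,\mathcal F_T\sim M_{\rm Pl}^2$, $\beta\lesssim1$ and a fixed smooth window. Equations (27) and (36) give $S/N\lesssim\sqrt M\,(M_{\rm Pl}/H)(H/\Lambda)^{5/2}$. A detection thus requires

$$
\frac\Lambda H\lesssim M^{1/5}\Big(\frac{M_{\rm Pl}}H\Big)^{2/5}. \tag{37}
$$

For example, $H=10^{-5}M_{\rm Pl}$ and $M=10^4$ give $\Lambda/H\lesssim O(10^3)$.

A step window adds oscillating boundary terms on all triangles [7], which Refs. [10,13] discard away from the flattened limit. If they are kept, one uses $|qI_r|\le2\tau_0^2(1+N)^r$ and $q\le2k_\Lambda$ in Eq. (35). This gives the weaker bound $S/N\le12\,\omega\varepsilon(1+1/N)^r\sqrt M$.

The two limits of Sec. IV give sharper scalings at fixed $\varepsilon$ and fixed state. For a fixed finite set of multipoles, Eq. (24) gives $S/N=O(\varepsilon N^{-2}\ln N)$.

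In the flat-sky limit, $(S/N)^2$ per unit area is an integral of $|b|^2$ divided by three power spectra, which we take bounded above and away from zero. Equation (30) gives $\int d\phi\,|b|^2=O(N^{2\nu-7/2})$ at fixed $g_r$. Fatou's lemma gives a lower bound of the same order whenever $b_\infty\not\equiv0$. Since $|g_r|\propto\varepsilon N^{1-\nu}$, the signal-to-noise ratio then scales exactly as $\varepsilon N^{-3/4}$.

## VI. Summary

We have evaluated the CMB projection of flattened bispectra without approximating the angular average. Three collinear gravitons cannot conserve angular momentum along their common axis, and this suppresses both the vertex and the projection kernel. At fixed multipoles the tensor enhancement consequently loses three powers of $c_h\Lambda/H$. Equation (24) gives the surviving term, which is logarithmic in the GLPV theory.

Equations (21) and (28) show that adding derivatives to a local cubic tensor operator cannot compensate for this loss within the perturbative regime. Helicity-conserving scalar-tensor-tensor channels avoid it. At high multipoles an enhancement $N^{\nu-3/2}$ survives in a narrow collinear band, and Eq. (36) bounds the signal-to-noise ratio at all multipoles.

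Our results are at tree level and assume a common initial time for all modes. The bounds (28) and (37) inherit the order-of-magnitude character of the conditions (27). In the crossover region $l^2\sim k\tau_0$ we have obtained only upper bounds. A forecast for a particular experiment there would require a numerical evaluation of Eq. (12).

## Appendix A: Primordial bispectra

The in-in formula is $\langle\xi\xi\xi\rangle=i\int dt\,d^3x\,w\,\langle[\xi\xi\xi,\mathcal L_r^{(3)}]\rangle$. From Eq. (2),

$$
\dot v_k=-Hv_k(0)\,k^2\tau^2e^{ik\tau},\qquad -\frac{c_h^2k^2}{a^2H}v_k=(1-ik\tau)\,\dot v_k .
$$

We also have $a^3|dt|=c_h^3\,d\tau/(H\tau)^4$ and $\mathcal G_Tc_h^3/H^2=2/(\pi^2\mathcal P)$. The trace of three symmetric matrices is totally symmetric, so each of the six contractions gives $F$. These factors combine into the prefactor of Eq. (7).

By Eq. (3), each leg contributes either $1+\rho_i$ with $x_i=k_i$, or $\rho_i^*$ with $x_i=-k_i$. Since $I_r(-x)=I_r(x)^*$, the eight terms pair into the four shown in Eq. (7).

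For $\beta_k=0$ this reproduces the $C_1$, $C_2$ and $C_3$ results of Ref. [13]. For $A_5$ it gives the coefficient $48A_5H^5/\mathcal F_T^3$, where Refs. [10,13] have 192 in place of 48. Our value agrees with the $C_1$ result: on shell and up to a total derivative, the $C_1$ operator is the $A_5$ operator with $A_5=-C_1H/c_h^2$. No exponent depends on this factor.

In the frames of Sec. III A, $F=\prod_{i<j}\boldsymbol\epsilon_i^*\cdot\boldsymbol\epsilon_j^*$, with $\boldsymbol\epsilon_i^*\cdot\boldsymbol\epsilon_j^*=(\hat{\mathbf k}_i\cdot\hat{\mathbf k}_j-\sigma_i\sigma_j)/2$. This gives the known polarization factor [10,16]

$$
F=-\frac{S^2K\,q\,uv}{16\,k_1^2k_2^2k_3^2}. \tag{A1}
$$

Fix $s_1$ and write $\mathsf c_i:=\cos(\theta_i/2)$, $\mathsf s_i:=\sin(\theta_i/2)$. The two values of $|F|$ with $s_2=s_3$ add up to $\sin^2(\theta/2)(\mathsf c_2^2\mathsf c_3^2+\mathsf s_2^2\mathsf s_3^2)$. The other two add up to $\cos^2(\theta/2)(\mathsf c_2^2\mathsf s_3^2+\mathsf s_2^2\mathsf c_3^2)$. Each sum is at most $\sin^2(\theta/2)=(\mathsf c_2\mathsf s_3+\mathsf s_2\mathsf c_3)^2$. Hence

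$$
\sum_{s_2,s_3}|F|^2\le2\sin^4\frac\theta2,\qquad \sin^2\frac\theta2=\frac{Kq}{4k_2k_3}. \tag{A2}
$$

## Appendix B: Early-time behavior of the projection

Set $k_\Lambda=1$ and $\mu:=k_2k_3/(k_2+k_3)$, so that $\mu\le\min(k_2,k_3)\le2\mu$. Derivatives with respect to $q$ are taken at fixed $u,v$.

Equation (11) gives $\partial_q^jU=O(\mu^{p-j})$. Since $q\le2k_2$ and $q\le2k_3$, the first property of $\Theta$ gives $\partial_q^j\Theta=O(\mu^{-j})$. We also have $\partial_q^j\mu=O(\mu^{1-j})$.

Take a smooth dyadic partition of unity $\sum_\delta\chi(\mu/\delta)=1$, with $\delta=1,\frac12,\frac14,\dots$ and $\chi$ supported in $[\frac12,2]$. Let $G_\delta:=\chi(\mu/\delta)\,U\Theta$, and let $Q_\delta$ be its contribution to $Q$. Then $\partial_q^jG_\delta=O(\delta^{p-j})$.

On the support of $G_\delta$, both $q$ and $\min(u,v)$ are $O(\delta)$. The support therefore has volume $O(\delta^2)$, and its face at $q=0$ has area $O(\delta)$. In particular, $Q_\delta=O(\delta^{p+2})$.

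By the second property of $\Theta$, the derivatives of $G_\delta$ of order below $d$ vanish at $q=0$. Integrating by parts $d+1$ times gives

$$
Q_\delta=\frac1{(i\tau)^{d+1}}\int du\,dv\Big[\partial_q^dG_\delta\big|_{q=0}+\int_0^\infty dq\,e^{-iq\tau}\,\partial_q^{d+1}G_\delta\Big]=O\Big(\frac{\delta^{p+1-d}}{\tau^{d+1}}\Big). \tag{B1}
$$

If $p\ge d$, these bounds are summable over $\delta$. The second term in the bracket then contributes $o(1)$, by the Riemann-Lebesgue lemma and dominated convergence. The boundary terms sum to the first line of Eq. (19).

If $p<d$, use $Q_\delta=O(\delta^{p+2})$ for $\delta<1/\tau$, and Eq. (B1) for the remaining $O(\ln\tau)$ values of $\delta$. The first group sums to $O(\tau^{-p-2})$, and each term of the second is $O(\tau^{-p-2})$. This proves the second line of Eq. (19).

An extra factor of $q$ is handled by replacing $U$ with $\mu U$ and $\Theta$ with $(q/k_2+q/k_3)\Theta$. This raises both $p$ and $d$ by one.

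It remains to treat $E=K$. Write $k_i=K\hat x_i$ with $\sum_i\hat x_i=1$. The measure is $K^2dK$ times a finite measure on the shapes $\hat x_i$, and $\Theta$ is bounded and independent of $K$.

With $n:=\sum_in_i$, Eq. (11) gives $\partial_K^j(K^2U)=O(K^{n+2-j})$ uniformly in the shape. We can thus integrate by parts $n+2$ times in $K$ without boundary terms, and the momentum integral is $O(\tau^{-n-2})$. The time integrand is then $O(\tau^{-6})$, so these terms converge as $N\to\infty$.

## Appendix C: Helicity sum for B modes

For three B modes and a helicity-independent state, Eq. (24) contains $\Sigma:=\sum_{|\Delta|=2}\sigma_1\sigma_2\sigma_3S^2W$. Reversing all helicities multiplies $W$ by $(-1)^{l_1+l_2+l_3}$, so only odd $l_1+l_2+l_3$ contributes.

Let $[m_2,m_3]$ denote the $3j$ symbol with lower row $(-2,m_2,m_3)$. We expand in $k_3$ at $k_1=k_2+k_3$. The channel $(+,-,+)$ has $S^2=4k_3^2$ and drops out at first order. The channels $(+,+,+)$ and $(+,+,-)$, with their reversed partners, give

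$$
\begin{aligned}
\Sigma=16k_2^3k_3\sqrt{(l_3+2)(l_3-1)}\,\Big\{&\sqrt{l_3(l_3+1)}\,[2,0]-\sqrt{(l_2+2)(l_2-1)}\,[1,1]\\
&+\sqrt{(l_2-2)(l_2+3)}\,[3,-1]\Big\}+O(k_3^2).
\end{aligned}
$$

The most flattened allowed multipoles have $l_1=l_2+l_3-1$. For these, the standard closed form of the $3j$ symbol at $m_2+m_3=2$ is

$$
[m_2,m_3]\propto\frac{l_3m_2-l_2m_3}{\sqrt{(l_2+m_2)!\,(l_2-m_2)!\,(l_3+m_3)!\,(l_3-m_3)!}},
$$

with a nonzero factor independent of $m_2,m_3$. The braces are then a nonzero multiple of

$$
2l_3(l_3+1)-(l_2+2)(l_3-l_2)+(l_2-2)(3l_3+l_2)=2\big(l_2^2+l_2l_3+l_3^2-3l_3\big).
$$

This is positive for all $l_2,l_3\ge2$. Hence $\Sigma$ does not vanish identically for any of these multipoles.
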